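\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{rem}[cor]{Remark}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title{Counting powers of 2 and 3 in coefficients of meromorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be $2$ or $3$, and let $s_p(n)$ be the sum of the base $p$ digits
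of $n$. We settle two problems arising from Brent's experiments of 1998.
First, we show that the constant term of $j^n$ has $2$-adic valuation
$3s_2(n)$ and $3$-adic valuation $s_3(n)$. This is one case of a congruence
valid for every product of integer powers of $\Delta$ and the level one
Eisenstein series. In the weights where the congruence degenerates, we find
a larger lower bound and determine exactly when it is attained. Second,
Brent found that the $n$th coefficient of $1/j$ and Ramanujan's $\tau(n)$
have the same $p$-adic valuation for $n\leq 4096$, and noted that a proof
for all $n$ would give an approach to Lehmer's conjecture. We show that each
of these valuations can exceed the other by an arbitrarily large amount.
\end{abstract}

\section{Overview and background}

Let $p$ be $2$ or $3$, and let $v=v_p$ be the valuation with $v(p)=1$. For
an integer $n\geq0$, let $n_0,n_1,\ldots$ be its digits in base $p$ and
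$s(n)=s_p(n)$ their sum. Write $c_n(f)$ for the coefficient of $q^n$ in a
Laurent series $f$. For even $k\geq4$, let $E_k$ be the level one Eisenstein
series with constant term $1$. As usual, $\Delta=\sum\tau(n)q^n$ and
$j=E_4^3/\Delta$.

Siegel \cite{Si} bounds the minimum of an even unimodular lattice by showing
that a certain form with a pole at $\infty$ has nonzero constant term. His
argument is one of signs. Seeking a substitute in level $2$, Brent
\cite{B1} finds by experiment that the $2$-adic and $3$-adic valuations of
such constant terms are governed by the weight and by the digits of the
order of the pole. He later obtains the level $2$ bound by other means
\cite{B2}, and returns to the digit patterns in \cite{B3}.

In section 2, we expand a weight $2$ Eisenstein series in powers of a
Hauptmodul for $\Gamma_0(p)$, inside a ring of power series which keeps
track of digits.

In section 3, we treat a group of meromorphic forms on $\Gamma_0(p)$ which
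contains $\Delta$ and every $E_k$. For $f=q^{-n}+\cdots$ of weight $k$ in
this group, we show
\begin{equation}\label{main}
p^{-\alpha s(n)}c_0(f)\equiv\prod_{i\geq0}\binom{k/2-1}{n_i}
\end{equation}
modulo the maximal ideal, where $\alpha=3$ for $p=2$ and $\alpha=1$ for
$p=3$. When $p$ divides $k/2-1$, we show
\begin{equation}\label{second}
v(c_0(f))\geq\frac{12}{p^2-1}\,s(n),
\end{equation}
and list the cases of equality.

In section 4, we show that $v(c_n(1/j))-v(\tau(n))$ is bounded neither above
nor below.

\subsection{Motivating conjectures}

\begin{conj}[Brent]\label{digits}
For $n\geq1$,
$$v_2(c_0(j^n))=3s_2(n),\qquad v_3(c_0(j^n))=s_3(n).$$
\end{conj}

These formulas are observed in \cite{B1}, as part of a wider pattern for
quotients of monomials in Eisenstein series. In Section 4.1 of \cite{B3}
they are deduced from a conjecture about Hecke groups. The closest earlier
work concerns the powers of $\Delta(q)/\Delta(q^2)$. Up to sign and a factor
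$24$, their constant terms are the numbers studied by Newman and Shanks
\cite{NS} and by Zagier in his appendix to that paper. We claim no novelty
for the $2$-adic valuations of those numbers.

\begin{ques}[Brent]\label{lehmer}
Is $v(c_n(1/j))=v(\tau(n))$ for every $n\geq1$?
\end{ques}

Section 3.3 of \cite{B1} reports equality for both primes and all
$n\leq4096$. It points out that equality for all $n$, together with the
nonvanishing of $c_n(1/j)$, would prove Lehmer's conjecture that
$\tau(n)\neq0$. An inequality $v(\tau(n))\leq v(c_n(1/j))+C$ would serve as
well. Theorem \ref{unbounded} shows there is no such inequality.

\subsection{Modular forms of levels $p$ and $p^2$}

We use the following constants. Here $e=12/(p^2-1)=v(\pi)$ and
$\delta=p^{p\alpha-1}$.
$$
\begin{array}{c|ccccc}
p&\alpha&e&\pi&\gamma&\delta\\ \hline
2&3&4&16&64&32\\
3&1&3/2&3\sqrt3&27&9
\end{array}
$$
In both cases $\alpha<e<v(\delta)<v(\gamma)$. Let $K$ be a finite extension
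of $\Q_p$ containing $\pi$, with integers $\OO$, maximal ideal $\mm$ and
residue field $\F$. Modular forms have algebraic coefficients, viewed in $K$,
which we enlarge when necessary.

Let $Vf(q)=f(q^p)$ and $Uf=\sum c_{pn}(f)q^n$. The Hauptmoduls for
$\Gamma_0(p)$ and $\Gamma_0(p^2)$ with leading term $q$ are
$$d=(V\Delta/\Delta)^{1/(p-1)},\qquad t=(V^2\Delta/\Delta)^{1/(p^2-1)}.$$
Thus $\Z[[q]]=\Z[[d]]$ and $d\cdot Vd=t^{p+1}$. Let $A$ be the logarithmic
derivative $qd'(q)/d(q)$. It is the weight $2$ Eisenstein series on
$\Gamma_0(p)$ with constant term $1$. We recall the classical identities
\begin{equation}\label{classical}
\begin{array}{lll}
p=2:&d=t+16t^2,&j=(1+256d)^3/d,\\[2pt]
p=3:&d=t+9t^2+27t^3,&j=(1+27d)(1+243d)^3/d,
\end{array}
\end{equation}
and
\begin{equation}\label{delta}
\Delta=A^6\,\frac{d}{(1+\gamma d)^{p+1}}.
\end{equation}
For $p=2$ they give $E_4=A^2(1+256d)/(1+64d)$.

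By Equation (\ref{delta}), $A$ vanishes only where $d=-1/\gamma$, and a
holomorphic form $f$ of weight $k$ on $\Gamma_0(p)$ satisfies
\begin{equation}\label{shape}
\frac{f}{A^{k/2}}=\frac{P(d)}{(1+\gamma d)^r},\qquad
\deg P\leq r=\left\lfloor\frac{(p+1)k}{12}\right\rfloor .
\end{equation}

\begin{lem}\label{ratio}
$\displaystyle\frac{A}{VA}=\left(\frac{1+\delta t}{1+p^\alpha t}\right)^{p-1}$.
\end{lem}

\pf Regard $d$ as a polynomial in $t$ and put $D=td'(t)/d(t)$. The
logarithmic derivative of $t$ is $A/D$, so $d\cdot Vd=t^{p+1}$ gives
$A+p\,VA=(p+1)A/D$. Hence $A/VA=pD/(p+1-D)$. Substitute
$D=(1+32t)/(1+16t)$ or $D=(1+9t)^2/(1+9t+27t^2)$.
\qed

We need one estimate for $U$, which is Proposition 3.9 of \cite{Sm}.

\begin{prop}[Smithline]\label{matrix}
For $l\geq1$, write $U(d^l)=\sum_{i}M_{il}d^i$. Then
$$v(M_{il})\geq e(pi-l)-1.$$
\end{prop}

Comparing orders of vanishing shows $M_{il}=0$ for $l>pi$.

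\subsection{Notations for digits}

Let $y_0,y_1,\ldots$ be commuting variables subject to $y_i^p=0$, and put
$y^{[n]}=\prod_iy_i^{n_i}$. Let $\EE$ be the ring of formal sums
$\sum_{n\geq0}b_ny^{[n]}$ with $b_n\in\F$. The product $y^{[m]}y^{[n]}$ is
$y^{[m+n]}$ if $m$ and $n$ add without carries, and is $0$ otherwise. An
element of $\EE$ with constant term $1$ has $p$th power $1$. Infinite sums
and products in $\EE$ are taken coefficient by coefficient.

Let $\varpi_\alpha=p^\alpha$ and $\varpi_e=\pi$. For $\lambda\in\{\alpha,e\}$,
let
$$R_\lambda=\Big\{\sum_{n\geq0}b_n\varpi_\lambda^{s(n)}d^n:\ b_n\in\OO\Big\}.$$
The {\em symbol} of such a series is
$$\sigma_\lambda\Big(\sum b_n\varpi_\lambda^{s(n)}d^n\Big)
=\sum(b_n\bmod\mm)\,y^{[n]}\in\EE.$$
We have $R_e\subset R_\alpha$, and $\sigma_\alpha$ sends an element of $R_e$
to the reduction of its constant term.

\section{Expanding $A$ in powers of $d$}

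The series $V^iA$ tends to $1$ in the $q$-adic topology, so
\begin{equation}\label{product}
A=\prod_{i\geq0}V^i(A/VA).
\end{equation}
Recovering a period from its ratio with a Frobenius transform is a device of
Dwork \cite{D}. We compute the symbol of each factor.

\begin{lem}\label{ring}
$R_\lambda$ is a ring and $\sigma_\lambda$ is a ring homomorphism. An element
of $R_\lambda$ with constant term $1$ is a unit.
\end{lem}

\pf The difference $s(m)+s(n)-s(m+n)$ is $p-1$ times the number of carries
in $m+n$. So $\varpi_\lambda^{s(m)}d^m\cdot\varpi_\lambda^{s(n)}d^n$ lies in
$R_\lambda$ and has symbol $y^{[m]}y^{[n]}$. The set $R_\lambda$ is closed
under $d$-adic limits, and $\sigma_\lambda$ respects them. The first
assertion follows by linearity, and the second by the geometric series.
\qed

Put $u=t/d$ and $Y_i=y_i^{p-1}$. Note that $Y_i^2=0$.

\begin{lem}\label{u}
The series $u$ lies in $\OO[[\pi d]]\subset R_e$, and $\sigma_e(u)=1-Y_0$.
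\end{lem}

\pf Let $x=\pi d$. Equation (\ref{classical}) reads $u=1-xu^2$ for $p=2$,
and $u=1-\sqrt3\,xu^2-x^2u^3$ for $p=3$. Solving recursively,
$u\in\OO[[x]]$ and $u\equiv1-x^{p-1}$ modulo $(\mm,x^p)$. The symbol of $x$
is $y_0$, and $y_0^p=0$.
\qed

In particular $\sigma_\alpha(u)=1$, and $\sigma_\lambda(\varpi_\lambda t)=y_0$
for both values of $\lambda$.

\begin{lem}\label{V}
$V$ preserves $R_\lambda$, and $\sigma_\lambda\circ V=V_\lambda\circ\sigma_\lambda$,
where $V_\lambda$ is the substitution
$$y_0\mapsto y_1\sigma_\lambda(u),\qquad y_i\mapsto y_{i+1}\quad(i\geq1).$$
\end{lem}

\pf We have $Vd=d^pu^{p+1}$ and $s(pn)=s(n)$. Therefore
$$V(\varpi_\lambda^{s(n)}d^n)=\varpi_\lambda^{s(pn)}d^{pn}\,u^{(p+1)n}\in R_\lambda.$$
Since $\sigma_\lambda(u)^p=1$, its symbol is
$y^{[pn]}\sigma_\lambda(u)^{n_0}$, which is $V_\lambda(y^{[n]})$.
\qed

\begin{prop}\label{first}
$A$ lies in $R_\alpha$, and $\sigma_\alpha(A)=\prod_{i\geq0}(1+y_i)$.
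\end{prop}

\pf By Lemma \ref{ratio}, $A/VA$ lies in $R_\alpha$ with symbol
$(1+y_0)^{1-p}=1+y_0$. The substitution $V_\alpha$ sends every $y_i$ to
$y_{i+1}$. Apply Equation (\ref{product}).
\qed

Define elements of $\EE$ by $z_{-1}=0$ and $z_i=Y_i(1+z_{i-1})$. Each has
square $0$.

\begin{prop}\label{pth}
$A^p$ lies in $R_e$, and $\sigma_e(A^p)=\prod_{i\geq0}(1+z_i)$.
\end{prop}

\pf The polynomial $(1+p^\alpha t)^p$ is $1+16t+64t^2$ or
$1+9t+27t^2+27t^3$. Its last term lies in $R_e$ with symbol $0$, because
$s(p)=1$. So the polynomial lies in $R_e$ with symbol $1+Y_0$. The series
$1+\delta t$ has symbol $1$. By Lemma \ref{ratio}, $(A/VA)^p$ lies in $R_e$
with symbol $(1+Y_0)^{1-p}=1+Y_0$.

Lemmas \ref{u} and \ref{V} give
$$V_e(Y_0)=Y_1(1-Y_0)^{p-1}=Y_1(1+Y_0),$$
and $V_e(Y_i)=Y_{i+1}$ for $i\geq1$. Hence
$V_e^i(Y_0)=Y_i(1+V_e^{i-1}(Y_0))$ for $i\geq1$, that is, $V_e^i(Y_0)=z_i$.
Apply Equation (\ref{product}).
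\qed

\begin{lem}\label{support}
Let $\mu$ be an integer and $n\geq1$. The monomial $y^{[n]}$ has nonzero
coefficient in $\prod_i(1+z_i)^\mu$ if and only if all of the following hold:
\begin{itemize}
\item[(i)] $p$ does not divide $\mu$;
\item[(ii)] every digit of $n$ is $0$ or $p-1$;
\item[(iii)] if $\mu\equiv-1\pmod p$, no two consecutive digits of $n$ are
both nonzero.
\end{itemize}
\end{lem}

\pf The product is $\prod(1+\mu z_i)$, and involves only the $Y_i$. So (i)
and (ii) are necessary. Let $P_i$ be the product of the factors with index at
most $i$, with $P_{-1}=P_{-2}=1$. Then
$$P_i=P_{i-1}+\mu Y_i\,P_{i-2}(1+\mu z_{i-1})(1+z_{i-1}).$$

If $\mu\equiv-1$, this is $P_i=P_{i-1}-Y_iP_{i-2}$. By induction, the
monomials of $P_i$ are the products of $Y_0,\ldots,Y_i$ with no two
consecutive indices, each with coefficient $\pm1$.

The remaining case is $p=3$ and $\mu\equiv1$, where
$P_i=P_{i-1}+Y_i(2P_{i-1}-P_{i-2})$. A monomial without $Y_{i-1}$ has the
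same coefficient in $2P_{i-1}-P_{i-2}$ as in $P_{i-1}$. A monomial with
$Y_{i-1}$ has twice that coefficient. By induction, every squarefree monomial
in $Y_0,\ldots,Y_i$ occurs in $P_i$.
\qed

\section{Computing constant terms for $p\in\{2,3\}$}

Let $f=q^{-n}+\cdots$ be a meromorphic form of even weight $k$ on
$\Gamma_0(p)$, where $n$ is any integer. There is a rational function $g$
with $g(0)=1$ such that
\begin{equation}\label{factor}
f=A^{k/2}d^{-n}g(d).
\end{equation}

\begin{dfn}
The form $f$ is {\em admissible} if $g\in R_e$ and $\sigma_e(g)=1$.
\end{dfn}

By Lemma \ref{ring}, the admissible forms are a group under multiplication.
A factor $1-bd$ with $v(b)>e$ is admissible. So $A$, $d$, $\Delta$ and $j$
are admissible, by Equations (\ref{classical}) and (\ref{delta}). More
generally, $f$ is admissible if $v(d)<-e$ at each of its zeros and poles in
the upper half plane.

The next proof uses Coleman's twist of $U$ from weight $k$ to weight $0$
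\cite{C}. For closely related estimates on $p$-adic Eisenstein series, see
\cite{BK} and \cite{Ro}.

\begin{prop}\label{eis}
Every $E_k$ is admissible.
\end{prop}

\pf Let $B=\Z_p[[p^\alpha d]]$, the unit ball of a norm on $B\otimes\Q_p$.
For $1\leq l\leq pi$, Proposition \ref{matrix} gives
$$v(p^{\alpha l}M_{il})\geq\alpha l+e(pi-l)-1\geq p\alpha i-1\geq i\,v(\delta).$$
So $U$ maps $B$ into $\Z_p[[\delta d]]$, and maps elements of $B$ without
constant term into $pB$. By Lemmas \ref{ratio} and \ref{u}, $A/VA\in B$. The
operator
$$U_k(h)=U\big((A/VA)^{k/2}h\big)=A^{-k/2}\,U(A^{k/2}h)$$
therefore has the same two properties. It preserves constant terms.

The form $E_k-p^{k-1}VE_k$ is fixed by $U$. Its quotient $G$ by $A^{k/2}$ is
fixed by $U_k$, and lies in $B\otimes\Q_p$ by Equation (\ref{shape}). Write
$G=G_0+G_1$, where $G_0=1-p^{k-1}$ is the constant term. Then
$$G_1=(U_kG_0-G_0)+U_kG_1,$$
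so $\|G_1\|\leq\max(1,\|G_1\|/p)$. Hence $G\in B$, and
$G=U_kG\in\Z_p[[\delta d]]$. As $v(\delta)>e$, we get $G\in R_e$ and
$\sigma_e(G)=1$.

It remains to show that $p^{k-1}VE_k/A^{k/2}$ lies in $R_e$ with symbol $0$.
By the theorem of von Staudt and Clausen, $E_k\in\Z_p[[q]]$. So the numerator
$P$ in Equation (\ref{shape}) for $VE_k$ has coefficients in $\Z_p$, and it
suffices to check $e\,s(i)<k-1$ for $1\leq i\leq r$.

For $p=3$, we have $e\,s(i)\leq k/2<k-1$. For $p=2$ and $i\geq2$, we have
$4s(i)\leq4(i-1)\leq k-4$. For $p=2$ and $i=1$, the inequality holds when
$k\geq6$. The one case left is $p=2$, $k=4$, where
$E_4=A^2(1+256d)/(1+64d)$ is admissible by inspection.
\qed

\begin{thm}\label{constant}
Let $f=q^{-n}+\cdots$ be admissible of weight $k$, with $n\geq1$, and put
$m=k/2-1$.
\begin{itemize}
\item[(a)] The number $p^{-\alpha s(n)}c_0(f)$ lies in $\OO$ and is
congruent modulo $\mm$ to $\prod_i\binom{m}{n_i}$.
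\item[(b)] If $p$ divides $m$, then $v(c_0(f))\geq e\,s(n)$. Equality holds
if and only if $n$ and $\mu=m/p$ satisfy the three conditions of Lemma
\ref{support}.
\end{itemize}
\end{thm}

\pf The constant term is the residue of $f\,\mathrm{dlog}\,q$, and
$\mathrm{dlog}\,d=A\,\mathrm{dlog}\,q$. Computing the residue in the
coordinate $d$, Equation (\ref{factor}) shows that $c_0(f)$ is the
coefficient of $d^n$ in $A^mg$.

By Proposition \ref{first}, $A^mg$ lies in $R_\alpha$ with symbol
$\prod(1+y_i)^m$. The coefficient of $y^{[n]}$ in this symbol is
$\prod\binom{m}{n_i}$, which gives (a).

If $m=p\mu$, then by Proposition \ref{pth}, $A^mg$ lies in $R_e$ with symbol
$\prod(1+z_i)^\mu$. Lemma \ref{support} gives (b).
\qed

\begin{cor}\label{levelone}
Let $f=q^{-n}+\cdots$, with $n\geq1$, be a product of integer powers of
$\Delta$ and of level one Eisenstein series. Let $k$ be its weight.

If $k\equiv0\pmod4$, then $v_2(c_0(f))=3s_2(n)$.

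If $k\equiv2\pmod4$, then $v_2(c_0(f))\geq4s_2(n)$.

If $k\equiv0\pmod3$, then $3^{-s_3(n)}c_0(f)\equiv(-1)^n\pmod3$.

If $k\equiv1\pmod3$, then modulo $3$ the number $3^{-s_3(n)}c_0(f)$ is $0$
when $n$ has a ternary digit $2$, and is $1$ otherwise.

If $k\equiv2\pmod3$, then $v_3(c_0(f))\geq\frac32s_3(n)$.
\end{cor}

\pf By Proposition \ref{eis}, $f$ is admissible for both primes. In the five
cases, $m$ is respectively odd, even, and congruent to $-1$, $1$, $0$ modulo
$3$. Also $s_3(n)\equiv n\pmod2$.
\qed

\begin{cor}
Conjecture \ref{digits} holds. The same formulas hold for $\Delta^{-n}$.
\end{cor}

For example, $c_0(j^2)=947304=2^3\cdot3^2\cdot13157$ and
$c_0(\Delta^{-2})=1224=2^3\cdot3^2\cdot17$.

\begin{cor}
Let $N$ be the number of minimal vectors of an extremal even unimodular
lattice of rank $2h$, and let $n=\lfloor h/12\rfloor+1$. Then
$v_2(N)\geq4s_2(n)$. Equality holds if and only if $2h\equiv8\pmod{16}$ and
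the binary expansion of $n$ has no two consecutive ones.
\end{cor}

\pf The theta series is $\theta=1+Nq^n+\cdots$. Siegel's form
$f=E_{12n-h+2}\Delta^{-n}$ has weight $2-h$. So $f\theta$ is a level one form
of weight $2$ with no poles except at $\infty$, and its constant term
vanishes. Hence $N=-c_0(f)$. Apply Theorem \ref{constant}(b) with $m=-h/2$.
\qed

\begin{rem}
Brent's experiments also include forms of levels $2$ and $3$. Theorem
\ref{constant} applies to these only at the prime dividing the level, and
only when they are admissible.
\end{rem}

\section{The valuations of $c_n(1/j)$ and $\tau(n)$ are arbitrarily far apart}

Write $b(n)=c_n(1/j)$. Following the method of Atkin and O'Brien \cite{AO},
we iterate $U$ until an eigenform appears. The limit is the weight $0$ cusp
form of lowest slope; compare \cite{E} for $p=2$ and \cite{CST} for $p=3$.
We construct it here to control its first few coefficients.

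The expansion of $d$ begins
\begin{equation}\label{dexp}
\begin{array}{ll}
p=2:&q+24q^2+300q^3+2624q^4+18126q^5+\cdots,\\[2pt]
p=3:&q+12q^2+90q^3+\cdots.
\end{array}
\end{equation}
So $M_{11}=c_p(d)$ is $24$ or $90$. Its valuation is $\beta=e(p-1)-1$, that
is, $3$ or $2$. This is also the valuation of $\tau(2)=-24$ or $\tau(3)=252$.
Since $2\beta<11$, the Hecke recurrence gives $v(\tau(p^r))=\beta r$.

\begin{prop}\label{limit}
For all $r\geq0$, $v(b(p^r))=\beta r$. The series $U^r(1/j)/b(p^r)$ converge,
uniformly in their coefficients, to a $U$ eigenvector
$\phi=\sum a_nq^n\in\Z_p[[q]]$ with $a_1=1$. It satisfies
$\phi\equiv d\pmod{2^8}$ for $p=2$, and $\phi\equiv d\pmod{3^5}$ for $p=3$.
\end{prop}

\pf Let $L$ be the set of series $h=\sum_{i\geq1}h_i\pi^{i-1}d^i$ with
$h_i\in\OO$, normed by $\sup|h_i|$. Let $W=U/M_{11}$. By Proposition
\ref{matrix}, the entries in row $i$ of the matrix of $W$ on $L$ have
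valuation at least $(\beta+1)(i-1)$. The upper left entry is $1$, and each
row has finitely many nonzero entries.

Let $S$ be the closed set of $h\in L$ with $h_1=1$ and $h_i\in\mm$ for
$i\geq2$. Equation (\ref{classical}) shows $1/j\in S$. For $h\in S$, the
coordinate $(Wh)_1$ lies in $1+\mm$. So $\Phi(h)=Wh/(Wh)_1$ lies in $S$, and
$$\|\Phi(h)-\Phi(h')\|\leq p^{-\beta-1}\|h-h'\|.$$
Let $\phi$ be the fixed point of this contraction. By induction,
$v(b(p^r))=\beta r$ and $\Phi^r(1/j)=U^r(1/j)/b(p^r)$. These series have
rational coefficients, so $\phi\in\Z_p[[q]]$. Finally,
$v(\phi_i)\geq\beta+1$ for $i\geq2$, so $\phi\equiv d$ modulo
$p^{\beta+1}\pi$.
\qed

We use two standard facts from \cite{CM}; see \cite{Bu} and \cite{BC} for
$p=2$. First, the overconvergent cusp forms of weight $0$ and tame level $1$
are the series $\sum_{i\geq1}w_id^i$ with $\liminf v(w_i)/i>0$. The Hecke
operators $T_\ell$, for primes $\ell\neq p$, act on them and commute with
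$U$. Second, let $\mathcal G$ be the Galois group of the maximal extension of
$\Q$ unramified outside $p$ and $\infty$. A normalized eigenform of finite
slope in this space has a continuous semisimple two-dimensional
representation of $\mathcal G$, in which Frobenius at $\ell$ has trace the
$\ell$th coefficient and determinant $\ell^{-1}$.

\begin{lem}
The form $\phi$ is an eigenvector for every $T_\ell$ with $\ell\neq p$.
\end{lem}

\pf Let $\psi=T_\ell\phi-a_\ell\phi=\sum w_id^i$. Then $w_1=0$, and $W\psi$
is a unit multiple of $\psi$. There are $0<\epsilon\leq e$ and $C$ with
$v(w_l)\geq\epsilon l-C$ for all $l$. By Proposition \ref{matrix}, the
coefficient of $d^i$ in $U\psi$ has valuation at least $p\epsilon i-C-1$. So
we may replace $\epsilon$ by $\min(p\epsilon,e)$, at the cost of changing
$C$. After finitely many steps, $\psi\in L\otimes K$. The first coordinate
of $W\psi$ is $0$, so
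$$\|\psi\|=\|W\psi\|\leq p^{-\beta-1}\|\psi\|,$$
and $\psi=0$.
\qed

Let $\rho$ and $\rho'$ be the representations of $\mathcal G$ attached to
$\Delta$ and $\phi$, and let $\iota\in\mathcal G$ be a complex conjugation.
Both $\rho(\iota)$ and $\rho'(\iota)$ have eigenvalues $1$ and $-1$. The
traces of $\rho'$ lie in $\Q_p$, so $\rho'$ is defined over $\Q_p$. If it is
a sum of two characters, they are
$x\mapsto(\tr\rho'(x)\pm\tr\rho'(\iota x))/2$, and take values in
$\Z_p^\times$. By a theorem of Serre \cite{Se}, the image of $\rho$ is open
in $\GL_2(\Q_p)$.

\begin{lem}\label{exclude}
(a) There is no open subgroup of index $2$ in $\mathcal G$ outside which
$\tr\rho'$ vanishes.

(b) The representation $\rho'$ is not a twist of $\rho$ by a character.
\end{lem}

\pf For $p=2$, Proposition \ref{limit} and Equation (\ref{dexp}) give
$a_3\equiv44\pmod{256}$ and $a_5\equiv2\pmod4$. The quadratic fields
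unramified outside $2$ are $\Q(i)$ and $\Q(\sqrt2)$, in which $3$ is inert,
and $\Q(\sqrt{-2})$, in which $5$ is inert. For $p=3$, we have
$a_2\equiv12\pmod{243}$. The only quadratic field is $\Q(\sqrt{-3})$, in
which $2$ is inert. This gives (a).

If $\rho'$ were a twist of $\rho$, comparison of determinants would give
$\ell^6a_\ell=\pm\tau(\ell)$. For $p=2$, we have $3^6a_3\equiv76\pmod{256}$,
while $\tau(3)\equiv-4$. For $p=3$, we have $2^6a_2\equiv39\pmod{243}$, while
$\tau(2)=-24$. This gives (b).
\qed

The use of Goursat's lemma for a pair of modular representations, as in the
next proof, goes back to Serre and Ribet; see \cite{Ri}.

\begin{prop}\label{independent}
The group $\rho(\ker\rho')$ contains an open subgroup of $\SL_2(\Q_p)$. The
function $\tr\rho'$ does not vanish identically on any neighborhood of
$\iota$.
\end{prop}

\pf Suppose first that $\rho'=\chi_1\oplus\chi_2$. Then $\ker\rho'$ contains
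the closed commutator subgroup of $\mathcal G$, whose image under $\rho$ is
open in $\SL_2(\Q_p)$. The zero set of $\tr\rho'$ is the coset
$\iota\ker(\chi_1/\chi_2)$. If it had interior, $\chi_1/\chi_2$ would have
finite order. The roots of unity in $\Q_p$ are $\pm1$, so this character
would be quadratic, against Lemma \ref{exclude}(a).

Now suppose that $\rho'$ is absolutely irreducible. By Lemma
\ref{exclude}(a), its image does not normalize a torus. Modulo $p$ we have
$\phi\equiv d\equiv\Delta$, and $\tau(\ell)\equiv1+\ell$. So the image is a
pro-$2$ group for $p=2$, and has a normal pro-$3$ subgroup of index $2$ for
$p=3$. Its projective image is therefore not $A_4$, $S_4$ or $A_5$. By the
classification of algebraic subgroups of $\mathrm{PGL}_2$, the Zariski
closure of the image contains $\SL_2$. The determinant has infinite order,
so the image is open in $\GL_2(\Q_p)$. This gives the second assertion.

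Let $\mathfrak g$ be the Lie algebra of the image of $(\rho,\rho')$. The
subalgebra $[\mathfrak g,\mathfrak g]$ of
$\mathfrak{sl}_2\times\mathfrak{sl}_2$ maps onto each factor. By Goursat's
lemma it is the whole product or the graph of an automorphism. Every
automorphism of $\mathfrak{sl}_2(\Q_p)$ is a conjugation, so in the second
case we may conjugate $\rho'$ to make the graph diagonal. The image of
$\mathcal G$ normalizes it, so $\rho$ and $\rho'$ have the same adjoint
action, against Lemma \ref{exclude}(b). Hence $\mathfrak g$ contains
$\mathfrak{sl}_2\times0$, which gives the first assertion.
\qed

\begin{thm}\label{unbounded}
Let $p$ be $2$ or $3$, and let $C\geq0$. There are sets of primes
$\mathcal P_+$ and $\mathcal P_-$ of positive density such that, for every
sufficiently large $r$ and $n=p^r\ell$,
\begin{align*}
v(c_n(1/j))&>v(\tau(n))+C&&\text{if }\ell\in\mathcal P_+,\\
v(\tau(n))&>v(c_n(1/j))+C&&\text{if }\ell\in\mathcal P_-.
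\end{align*}
\end{thm}

\pf Choose a basis in which $\rho(\iota)=\mathrm{diag}(1,-1)$. By Proposition
\ref{independent}, for every $w\in\Z_p^\times$ near $1$ there is
$h_w\in\ker\rho'$ with $\rho(h_w)=\mathrm{diag}(w,w^{-1})$.

Put $x_+=\iota h_w$ with $w^2\neq1$. Then
$$\tr\rho'(x_+)=0,\qquad\tr\rho(x_+)=w-w^{-1}\neq0.$$
Next choose $x$ near $\iota$ with $\tr\rho'(x)\neq0$. The diagonal entries
$\xi_1,\xi_2$ of $\rho(x)$ are near $1$ and $-1$. So $-\xi_2/\xi_1$ has a
square root $w$ near $1$. With this $w$, put $x_-=xh_w$. Then
$$\tr\rho(x_-)=\xi_1w+\xi_2w^{-1}=0,\qquad\tr\rho'(x_-)\neq0.$$

Choose an integer $M$ which exceeds both $v(\tr\rho(x_+))+C$ and
$v(\tr\rho'(x_-))+C$. Let $\mathcal P_\pm$ be the set of primes $\ell\neq p$
with
$$\tau(\ell)\equiv\tr\rho(x_\pm),\qquad a_\ell\equiv\tr\rho'(x_\pm)\pmod{p^M}.$$
These conditions select a nonempty union of conjugacy classes in a finite
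quotient of $\mathcal G$. By the Chebotarev theorem, each set has positive
density.

By Proposition \ref{limit}, for large $r$ we have
$b(p^r\ell)/b(p^r)\equiv a_\ell\pmod{p^M}$ for all $\ell$ at once. Also
$\tau(p^r\ell)/\tau(p^r)=\tau(\ell)$, and the two denominators have the same
valuation $\beta r$. The inequalities follow from the choice of $M$.
\qed

\begin{cor}
Question \ref{lehmer} has a negative answer for $p=2$ and for $p=3$. For each
prime, the number of exceptions $n\leq X$ is at least a positive constant
times $X/\log X$, for large $X$.
\end{cor}

\begin{rem}
The proof does not exhibit the least exception, and it does not decide
Lehmer's conjecture.
\end{rem}

\end{document}
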